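\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}

\title[Topological types of maximal real surfaces]{Components of prescribed
genera and the number of topological types of maximal real surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the real parts of maximal surfaces of degree $d$ in $\PP^3$
have $\exp(\Theta(d^{3/2}))$ homeomorphism types. This closes a gap left by
Akyar and Shkolnikov, whose lower bound has exponent of order $d\log d$.
The count follows from a realization theorem. For some $c>0$, every list of
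genera bounded by $cd^2$, with sum at most $cd^3$, occurs in a maximal
surface of degree $d$ whose remaining components are, with one exception,
spheres.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $X\subset\PP^3$ be a nonsingular real surface of degree $d$, and let
$\RR X$ be its real part. Betti numbers are taken with coefficients in
$\ZZ_2$, and $b_*$ denotes their sum. The Smith--Thom inequality reads
\[
b_*(\RR X)\le b_*(X)=d^3-4d^2+6d,
\]
and $X$ is an \emph{$M$-surface} if equality holds. Viro \cite{V1} proved
that $M$-surfaces exist in every degree. We call an $M$-surface
\emph{standard} if
\[
b_0(\RR X)=h^{2,0}(X)+1,\qquad b_1(\RR X)=h^{1,1}(X).
\]

The classification of the surfaces $\RR X$ is part of Hilbert's sixteenth
problem. It was completed for quartics by Kharlamov \cite{Kh}. In large
degree one can ask instead how long the list is, as Orevkov and Kharlamov
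\cite{OK} did for plane curves. Let $T(d)$ be the number of homeomorphism
types of real parts of standard $M$-surfaces of degree $d$. Akyar and
Shkolnikov \cite[Section~8.4]{AS} obtained a lower bound of order $d\log d$
for $\log T(d)$. They observed that counting partitions gives an upper
bound of order $d^{3/2}$, and pointed out the gap between the two.

We prove that the upper bound has the right order:
\[
\Big(\frac{\pi}{3}-o(1)\Big)d^{3/2}\le\log T(d)\le
\Big(\frac{\pi\sqrt2}{3}+o(1)\Big)d^{3/2}
\]
(see Theorem~\ref{count}). We do not determine the constant, which remains
known only up to the factor $\sqrt2$.

The lower bound is obtained by prescribing the genera of the components
exactly. A positive proportion of the handles of an $M$-surface can be
distributed at will, among up to $cd^3$ components (Theorem~\ref{all}). For
genera in an intermediate range, the proportion can be taken arbitrarily
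close to one half (Theorem~\ref{half}).

Our surfaces are built from one plane curve of each degree $1,\dots,d$.
Constructions of this kind go back to \cite{V1}; the curves are varied in
\cite{Ar} and \cite{AS}. To recognize maximality we follow Itenberg
\cite{It} and Bertrand \cite{Be}: once $\chi(\RR X)$ is known to be the
signature of $X$, it is enough to find $h^{2,0}(X)+1$ components. The plane
curves come from decompositions of a triangle into zones, a technique due
to Haas \cite{Ha}. Our contribution is to find decompositions in which the
numbers of holes of all bounded regions can be prescribed at the same time.

\medskip
\noindent\textbf{Organization of the material.}
Section~\ref{prelim} recalls patchworking and states the results.
Section~\ref{surfaces} turns a sequence of affine curves into an
$M$-surface. The curves are constructed in Section~\ref{curves}, and the
theorems are deduced in Section~\ref{proofs}. Three elementary counting
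lemmas are postponed to the appendix.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

For a nonsingular surface of degree $d$ in $\PP^3$ one has
\[
h^{2,0}=\binom{d-1}{3},\qquad h^{1,1}=\frac{2d^3-6d^2+7d}{3},\qquad
b_*(X)=2+2h^{2,0}+h^{1,1},
\]
and the signature is
\begin{equation}\label{sign}
\sigma(X)=2+2h^{2,0}-h^{1,1}=\frac{4d-d^3}{3}.
\end{equation}
A \emph{list} is a finite unordered collection of positive integers, with
repetitions allowed. The closed orientable surface of genus $h$ is denoted
by $S_h$. The triangle with vertices $(0,0)$, $(m,0)$, $(0,m)$ is denoted by
$\Delta_m$. It has $\gamma_m=\binom{m-1}{2}$ interior lattice points. A
lattice point is \emph{even} if both its coordinates are even. Its
\emph{class} is its reduction in $\ZZ_2^2$.

\subsection{Combinatorial patchworking of curves}\label{tcurves}

A lattice subdivision of a polytope is \emph{convex} if its maximal cells
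are the domains of linearity of a convex function. A lattice segment is
\emph{primitive} if its only lattice points are its ends. A triangulation
of $\Delta_m$ is \emph{primitive} if all lattice points are vertices.

To \emph{pull} a lattice point $v$ is to replace each cell containing $v$
by the cones from $v$ over its faces not containing $v$. Pulling preserves
convexity (see \cite[Section~4.3]{DRS}), and it does not destroy primitive
edges. By pulling all lattice points in turn, one refines any convex
subdivision of $\Delta_m$ to a convex primitive triangulation.

Let $\tau$ be such a triangulation, with a sign at each vertex. For
$q\in\ZZ_2^2$, the \emph{$q$-copy} of a subset of $\Delta_m$ is its image
under $(x,y)\mapsto((-1)^{q_1}x,(-1)^{q_2}y)$. The four copies of $\tau$
form a triangulation $\tau^*$ of the square
$\Delta_m^*=\{|x|+|y|\le m\}$. The $q$-copy of a vertex $v$ receives the
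sign of $v$ multiplied by $(-1)^{\langle q,v\rangle}$. In each triangle of
$\tau^*$ carrying both signs, join the midpoints of the two edges whose
ends have opposite signs. Let $K$ be the resulting curve.

\begin{thm}[Viro \cite{V2}]\label{viro1}
There is a real polynomial $g(x,y)$ of degree $m$ whose projective curve is
nonsingular and meets the line at infinity in $m$ distinct real points,
together with a homeomorphism from $\RR^2$ onto the interior of
$\Delta_m^*$ taking $\{g=0\}$ to the part of $K$ in this interior.
\end{thm}

The components of $\RR^2\setminus\{g=0\}$ are the \emph{regions} of $g$. Let
$\Gamma$ be the graph formed by all vertices of $\tau^*$ and by the edges
whose ends have equal signs. The regions of $g$ correspond to the
components of $\Gamma$. A region is bounded exactly when its component has
no vertex on $\partial\Delta_m^*$. Two regions are adjacent exactly when an
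edge of $\tau^*$ joins their components.

\subsection{Patchworking of surfaces}

Let $\Delta$ be the standard tetrahedron of size $d$, and let $\mathcal T$
be a subdivision of $\Delta$ given by a convex function $\nu$. Let
$f=\sum a_\omega \mathbf{x}^\omega$ be a real polynomial with Newton
polytope $\Delta$. We say that $f$ is \emph{nondegenerate} for $\mathcal T$
if, for each cell $F$ of any dimension, the truncation $f^F$ has no
critical zero in $(\CC^*)^3$. Up to a monomial, $f^F$ is a function on the
torus of dimension $\dim F$ associated with $F$. Let $V_F$ be its real zero
set in this torus, and let $\widehat F$ be the smallest face of $\Delta$
containing $F$.

We use the following consequence of Viro's gluing theorem for charts.

\begin{thm}[Viro \cite{V2}]\label{viro2}
If $f$ is nondegenerate for $\mathcal T$ and $t>0$ is small, then
$\sum a_\omega t^{\nu(\omega)}\mathbf{x}^\omega$ defines a nonsingular
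surface $X\subset\PP^3$. Its real part is stratified by
$2^{\dim\widehat F-\dim F}$ copies of $V_F$ for each cell $F$. In
particular,
\begin{equation}\label{euler}
\chi(\RR X)=\sum_F 2^{\dim\widehat F-\dim F}\chi_c(V_F),
\end{equation}
where $\chi_c$ is the Euler characteristic with compact supports.
\end{thm}

\subsection{Statements}

\begin{defn}\label{realized}
A list $(h_1,\dots,h_s)$ is \emph{realized in degree $d$} if there is an
$M$-surface $X$ of degree $d$ such that $\RR X$ is the disjoint union of
$S_{h_1},\dots,S_{h_s}$, of $h^{2,0}-s$ spheres, and of one further
component $\Sigma$.
\end{defn}

Such a surface is standard, and $b_1(\Sigma)=h^{1,1}-2\sum h_i$.

\begin{thm}\label{all}
There is $c>0$ such that, for all large $d$, every list with $h_i\le cd^2$
for all $i$ and $\sum h_i\le cd^3$ is realized in degree $d$.
\end{thm}

\begin{thm}\label{half}
For each $\varepsilon>0$ there is $\delta>0$ such that, for all large $d$,
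every list with
\[
64d\le h_i\le\delta d^2\quad\text{for all }i,\qquad
\sum h_i\le(1-\varepsilon)\frac{d^3}{6}
\]
is realized in degree $d$.
\end{thm}

\begin{thm}\label{count}
One has
\[
\frac{\pi}{3}\le\liminf_{d\to\infty}\frac{\log T(d)}{d^{3/2}}
\le\limsup_{d\to\infty}\frac{\log T(d)}{d^{3/2}}\le\frac{\pi\sqrt2}{3}.
\]
The number of homeomorphism types of real parts of all $M$-surfaces of
degree $d$ is also $\exp(\Theta(d^{3/2}))$.
\end{thm}

\section{From affine curves to $M$-surfaces}\label{surfaces}

\subsection{Statement}

Let $g(x,y)$ be a real polynomial of degree $m\ge1$ whose projective curve
is nonsingular and meets the line at infinity in $m$ distinct real points.
The closure of a bounded region of $g$ is a disc with holes, and the region
is determined by its outer oval. At least one component of the real
projective curve meets the line at infinity. Hence, by Harnack's
inequality, $g$ has at most $\gamma_m$ bounded regions.

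\begin{defn}
Such a polynomial is \emph{admissible} if it has $\gamma_m$ bounded
regions. Its \emph{type} is the list of the numbers of holes of those
bounded regions which are not discs.
\end{defn}

Admissible polynomials of empty type exist in all degrees. They are
Harnack's curves, and also the case without cuts of Lemma~\ref{regions}.

\begin{thm}\label{stack}
Let $g_1,\dots,g_{d-1}$ be admissible, with $\deg g_j=j$. Then the
concatenation of their types is realized in degree $d$.
\end{thm}

\subsection{Proof of Theorem~\ref{stack}}

Put $g_0=1$, and let $g_d$ be any admissible polynomial of degree $d$.
Denote by $C_j$ the projective curve of $g_j$.

\begin{lem}\label{position}
Without changing the types, we may assume the following.
\begin{enumerate}
\item For $2\le j\le d$, the curves $C_{j-1}$ and $C_j$ meet transversally
in $j(j-1)$ real points, none of which is on a coordinate line.
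\item Each $C_j$ is transversal to the three coordinate lines and avoids
their intersection points.
\item For $1\le j\le d-1$, the closures of the bounded regions of $g_j$ lie
in the interior of a closed disc $D_j$ on which $g_{j-1}g_{j+1}>0$.
Consecutive discs are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
Fix two distinct points of $\RR^2$. Let $p_j$ be the first one for $j$ even
and the second one for $j$ odd. Rotate each $g_j$ so that none of its
asymptotic directions is that of the line $p_0p_1$. Then replace $g_j(p)$
by $\lambda^jg_j((p-p_j)/\lambda)$.

As $\lambda\to0$, the bounded regions of $g_j$ shrink to $p_j$. The curve
$C_j$ tends to a union of $j$ distinct real lines through $p_j$, none of
which contains $p_{j+1}$. Consecutive unions meet transversally in
$j(j-1)$ real points, so the same is true of the curves for small
$\lambda$. Moreover, $g_{j-1}g_{j+1}$ has no zero on a small fixed disc
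$D_j$ centered at $p_j$. Changing the signs of $g_2,\dots,g_d$ in turn, if
necessary, gives (3). The conditions on coordinate lines hold after a
generic real projective transformation close to the identity.
\end{proof}

Let $X$ be the surface defined, for small $t>0$, by
\begin{equation}\label{surface}
\sum_{j=0}^d t^{j^2}z^{d-j}g_j(x,y)=0 .
\end{equation}

The next lemma is the analogue for $X$ of the identity proved for primitive
$T$-hypersurfaces in \cite{It,Be}. See \cite{Br} for a general statement
about degenerations.

\begin{lem}\label{chi}
The surface $X$ is nonsingular, and $\chi(\RR X)=\sigma(X)$.
\end{lem}

\begin{proof}
Cut $\Delta$ by the horizontal planes at integer heights. This subdivision
is convex, and \eqref{surface} is the corresponding polynomial of
Theorem~\ref{viro2}. Up to monomials, the truncations are $g_j$ on the
horizontal triangles and $zg_{j-1}+g_j$ on the slabs between them. At a
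critical zero of the latter, $g_{j-1}=g_j=0$ and the two differentials are
proportional. This is excluded by Lemma~\ref{position}(1). The truncations
to the remaining cells are nondegenerate by Lemma~\ref{position}(1)
and~(2). So Theorem~\ref{viro2} applies.

In \eqref{euler}, a horizontal triangle together with its faces contributes
a multiple of $\chi(\RR C_j)=0$. Consider the $j$-th slab together with its
non-horizontal faces. The union of the corresponding sets $V_F$ projects to
$\RR P^2$. The fibre is a point off $C_{j-1}\cup C_j$, it is $\RR^*$ over
each of the $n_j=j(j-1)$ points of $C_{j-1}\cap C_j$, and it is empty
elsewhere. The contribution is therefore $(1+n_j)-2n_j$. Hence
\[
\chi(\RR X)=\sum_{j=1}^d\big(1-j(j-1)\big)=\frac{4d-d^3}{3},
\]
which is $\sigma(X)$ by \eqref{sign}.
\end{proof}

\begin{lem}\label{double}
For $1\le j\le d-1$, each bounded region of $g_j$ with $h$ holes gives a
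component of $\RR X$ homeomorphic to $S_h$. These components are pairwise
distinct and do not meet the plane $z=0$.
\end{lem}

\begin{proof}
Let $R$ be such a region. Choose signs $\eta,\kappa$ so that $\eta g_j<0$
on $R$ and so that $\alpha=\eta\kappa g_{j-1}$ and
$\beta=\eta\kappa g_{j+1}$ are positive on $D_j$. After the substitution
$z=\kappa t^{2j}e^u$, equation \eqref{surface} becomes $\psi=0$, where
\[
\psi=\eta g_j+t(\alpha e^u+\beta e^{-u})
+\eta\sum_{|i-j|\ge2}t^{(i-j)^2}(\kappa e^u)^{j-i}g_i .
\]
Fix $L$ such that $L\min(\alpha,\beta)>|g_j|$ on $D_j$, and work on
$D_j\times\{te^{|u|}\le L\}$. For $k\ge2$ we have there
\[
t^{k^2}e^{k|u|}\le L^{k-1}t^{k^2-k}\cdot te^{|u|}.
\]
So the last sum in $\psi$ and its derivatives of order at most two are
$O(t^2)\cdot te^{|u|}$.

For small $t$, it follows that $\psi$ is strictly convex in $u$ and
positive at both ends of the $u$-interval. It also follows that its minimum
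$\mu(p)$ over $u$ is attained at a point $u(p)$ which is smooth in $p$ and
bounded independently of $t$. Since $d\mu=d_p\psi$ at this point, $\mu$
tends to $\eta g_j$ in the $C^1$ norm as $t\to0$.

Zero is a regular value of $g_j$. Thus $\{\mu\le0\}$ has a component $R_t$
close to, and diffeomorphic to, the closure of $R$. The equation $\psi=0$
has two solutions over each interior point of $R_t$ and one over each
boundary point. They form the double of $R_t$, which is a closed surface of
genus $h$. Being contained in the surface $\RR X$, it is one of its
components.

Two regions of the same $g_j$ give either disjoint sets $R_t$ or opposite
signs of $z$. Regions with consecutive indices give components lying over
disjoint discs. Finally, a component of index $j$ lies in
\[
t^{2j+1}/L\le|z|\le Lt^{2j-1},
\]
and these ranges are disjoint for indices differing by at least two.
\end{proof}

We finish with the argument of \cite[Section~2.1]{Be}. Lemma~\ref{double}
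provides $\sum_{j=1}^{d-1}\gamma_j=h^{2,0}$ components. There is at least
one more, because $\RR X$ meets the plane $z=0$ along
$\RR C_d\neq\emptyset$. By Lemma~\ref{chi},
\[
b_*(\RR X)=4b_0(\RR X)-\chi(\RR X)\ge4(h^{2,0}+1)-\sigma(X)=b_*(X).
\]
The Smith--Thom inequality forces equality. So $X$ is maximal and has
exactly one further component. \qed

\section{Affine curves with prescribed regions}\label{curves}

\subsection{Cuts and zones}

We use two kinds of \emph{cuts} of $\Delta_m$. Both are special cases of
those of Haas \cite{Ha}; we prove directly what we need about them. The
ends of a cut lie on the coordinate axes, away from the hypotenuse.
\begin{itemize}
\item A \emph{broken cut} is a union $AP\cup PB$ of two primitive segments,
where $A\ne B$ are even and the \emph{apex} $P$ is interior to $\Delta_m$.
Note that $P$ is not even.
\item A \emph{straight cut} is a primitive segment from $(a,0)$ to $(0,b)$,
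with $a$ and $b$ odd.
\end{itemize}
A \emph{system} is a set of cuts, any two of which meet only at common even
ends, and whose segments are edges of some convex primitive triangulation
$\tau$. The cuts divide $\Delta_m$ into closed polygons, called
\emph{zones}. The graph whose vertices are the zones and whose edges are
the cuts is a tree.

For $e\in\ZZ_2^2$ define the Harnack distribution of signs
\[
H_e(v)=\begin{cases}-1&\text{if $v$ is even},\\
(-1)^{\langle e,v\rangle}&\text{otherwise}.\end{cases}
\]
For a nonzero class $v$, let $v^\perp$ be the nonzero class orthogonal
to $v$. In $H_e$, one class has the sign opposite to the three others. We
call it the \emph{lone} class. It is the zero class, with sign $-1$, if
$e=0$. It is $e^\perp$, with sign $+1$, otherwise.

We give each zone $Z$ the distribution $\epsilon_ZH_{e_Z}$, where
$\epsilon_Z=\pm1$. The pair $(\epsilon,e)$ is arbitrary on one zone, and it
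changes as follows:
\begin{align*}
(\epsilon,e)&\longmapsto(\epsilon,\,e+P^\perp)
&&\text{across a broken cut with apex $P$},\\
(\epsilon,e)&\longmapsto(-\epsilon,\,e+(1,1))
&&\text{across a straight cut}.
\end{align*}
The two distributions agree at the lattice points of the cut, so the signs
are well defined. Let $g$ be the polynomial given by Theorem~\ref{viro1}.

The $q$-copy of $Z$ carries the signs $\epsilon_ZH_{e_Z+q}$. Call
\emph{ordinary} its vertices which are not in the lone class of that
distribution. Let $U(Z)$ be the set of ordinary vertices of the $e_Z$-copy.
Let $V(Z)$ be the union of the sets of ordinary vertices of the three other
copies. The vertices of $U(Z)$ have sign $\epsilon_Z$, and those of $V(Z)$
have sign $-\epsilon_Z$. We call the sets $U(Z)$ and $V(Z)$ \emph{blocks}.

\begin{lem}\label{blocks}
\begin{enumerate}
\item Each edge of $\Gamma$ has both ends in one block.
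\item If $Z\neq Z'$, then $U(Z)\cap U(Z')=\emptyset$.
\item A lattice point $v$ interior to a zone $Z$ has a copy which lies in
no block. Its neighbours in $\tau^*$ lie in $U(Z)$ if $v$ is even, and in
$V(Z)$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The ends of a primitive segment have different classes. If their signs are
equal, neither is lone. This gives (1).

A common vertex of $U(Z)$ and $U(Z')$ would be a copy of a non-even point
of a cut separating $Z$ from $Z'$. If the cut is straight, the two blocks
have opposite signs. If it is broken, the point is its apex, whose
$e_Z$-copy and $e_{Z'}$-copy are distinct. This gives (2).

For (3), take the copy in which the class of $v$ is lone. It is the
$e_Z$-copy exactly when $v$ is even.
\end{proof}

The vertex in (3) is isolated in $\Gamma$. Its region is a disc, which we
call \emph{the disc of $v$}.

\begin{lem}\label{regions}
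Consider a system with $s$ broken cuts. Let $W_1,\dots,W_s$ be disjoint
nonempty unions of blocks, without vertices on $\partial\Delta_m^*$.
Suppose that every block which meets $W_i$ is contained in $W_i$. Then $g$
is admissible, and each $W_i$ is the vertex set of a single bounded region.
The other bounded regions are the discs of the $\gamma_m-s$ interior
lattice points which are not apexes.
\end{lem}

\begin{proof}
By Lemma~\ref{blocks}(1), each $W_i$ is a union of components of $\Gamma$,
so it gives at least one bounded region. Lemma~\ref{blocks}(3) gives
$\gamma_m-s$ others. There are at most $\gamma_m$ bounded regions in all.
\end{proof}

\subsection{Regions with few holes}

\begin{prop}\label{small}
For each $k\ge0$ with $4k+6\le m$, choose a list, possibly empty, with sum
at most $(m-4k-3)/3$. The concatenation of these lists is the type of an
admissible polynomial of degree $m$.
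\end{prop}

\begin{proof}
Fix $k$, and put
\[
A=(4k,0),\qquad B=(4k+4,0),\qquad P_n=(4k+1,3n+1).
\]
For $1\le n\le(m-4k-3)/3$, the union $AP_n\cup P_nB$ is a broken cut. The
triangles $AP_nB$ are nested. The segment $P_nB$ meets the line $x=4k+2$ at
height $2n+\frac23$, so $AP_nB$ has exactly $n$ even interior points. Take
the cuts for which $n$ is a partial sum of the $k$-th list.

Subdivide $\Delta_m$ by the lines $x=4k$, and pull the chosen apexes in
each vertical band from top to bottom. This gives a convex subdivision
containing all the cuts, which therefore form a system.

We may take $\epsilon_Z=1$ for all zones. For each zone $Z$ other than the
one containing the hypotenuse, take $W=U(Z)$. It meets no other block, by
Lemma~\ref{blocks}(2) and by the signs. So Lemma~\ref{regions} applies. The
regions $U(Z)$ all have the same sign, hence no two are adjacent. Thus the
holes of the region $U(Z)$ are exactly the discs of the even points
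interior to $Z$. Their number is the difference of two consecutive partial
sums.
\end{proof}

\subsection{Regions with many holes}

We now use cuts joining the two axes. An interior lattice point is
\emph{below} such a cut if it is strictly on the side of the origin. A
\emph{band} $[a,b]$ is the part of $\Delta_m$ where $a\le x+y\le b$.

For $N\ge1$, define $r(N)\ge3$ by
$\binom{r(N)-1}{2}\le N<\binom{r(N)}{2}$. For $\rho\ge1$, put
$D(\rho)=4\lfloor\rho^2/4\rfloor$.

\begin{lem}\label{cuts}
\begin{enumerate}
\item Let $r=r(N)$, and suppose that $2r+2<m$. There is a broken cut from
$(2r-2,0)$ to $(0,2r+2)$, with apex interior to the band $[2r-2,2r+2]$,
which has exactly $N$ even points below it.
\item Suppose that $2\rho+1<m$. Let $E$ and $O$ be the numbers of even and
non-even points below the straight cut from $(2\rho-1,0)$ to $(0,2\rho+1)$.
Then $O-E=D(\rho)$.
\end{enumerate}
\end{lem}

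\begin{proof}
There are $\binom{r-1}{2}$ even interior points with $x+y<2r$, and $r-1$
with $x+y=2r$. Write $N=\binom{r-1}{2}+n$, with $0\le n\le r-2$. Put
$A=(2r-2,0)$ and $B=(0,2r+2)$.

If $3n\le2r-3$, take $P=(3n+1,\,2r-2-3n)$. Both $AP$ and $PB$ are
primitive. The cut crosses the line $x+y=2r$ once, at $x=2n+\frac23$. The
points of this line below the cut are those with smaller $x$, and $n$ of
them are even.

Otherwise put $n'=r-1-n$, so that $3n'\le r-1$, and take
$P=(2r-3n',\,3n'+1)$. Again both segments are primitive. The crossing is at
$y=2n'+\frac23$, so $n'$ even points of the line are above the cut and $n$
are below. This proves (1).

For (2), Pick's formula gives $O+E=2\rho(\rho-1)$. The cut crosses
$x+y=2\rho$ at $x=\rho-\frac12$, so
$E=\binom{\rho-1}{2}+\lfloor\frac{\rho-1}{2}\rfloor$. Thus $O-E$ is
$\rho^2$ for $\rho$ even and $\rho^2-1$ for $\rho$ odd.
\end{proof}

\begin{prop}\label{large}
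Let $m\ge8$, let $h\ge64m$ be real, and let $h_1,\dots,h_s$ be integers
such that
\begin{equation}\label{hyp}
h\le h_i\le\frac{5h}{4}\quad\text{for all }i,\qquad
h+\sum_{i=1}^s h_i\le\frac{(m-7)^2}{2}.
\end{equation}
Then $(h_1,\dots,h_s)$ is the type of an admissible polynomial of
degree $m$.
\end{prop}

\begin{proof}
Put $N_0=0$. By Lemma~\ref{arith} there are positive integers $\rho_i,N_i$,
for $1\le i\le s$, such that
\begin{equation}\label{sums}
h_1+\dots+h_i=D(\rho_i)+N_{i-1}+N_i
\end{equation}
and such that, with $r_i=r(N_i)$, the bands
\[
[2\rho_1-1,2\rho_1+1],\quad[2r_1-2,2r_1+2],\quad
[2\rho_2-1,2\rho_2+1],\quad\dots,\quad[2r_s-2,2r_s+2]
\]
are disjoint, occur in this order, and miss the hypotenuse. In each band
take the corresponding cut of Lemma~\ref{cuts}. Subdivide $\Delta_m$ along
the sides of the bands, then pull the apexes and the points
$(2\rho_i-1,0)$. This shows that the cuts form a system.

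Starting from the origin, name the zones $Z_0,Y_1,Z_1,\dots,Y_s,Z_s$. The
$i$-th straight cut separates $Z_{i-1}$ from $Y_i$, and the $i$-th broken
cut separates $Y_i$ from $Z_i$. We may take $\epsilon=(-1)^i$ on $Y_i$ and
$Z_i$. For $1\le i\le s+2$ put
\[
W_i=U(Z_{i-2})\cup V(Y_{i-1})\cup V(Z_{i-1})\cup U(Y_i),
\]
omitting the zones which do not exist. Every block occurs once in these
unions, and all vertices of $W_i$ have sign $(-1)^i$.

The sets $W_i$ are pairwise disjoint. For indices of different parity this
follows from the signs. For $i'\ge i+2$, a zone used by $W_i$ meets a zone
used by $W_{i'}$ only if these zones are $Y_i$ and $Z_i$, and
$U(Y_i)\cap U(Z_i)=\emptyset$. Hence Lemma~\ref{regions} applies to
$W_1,\dots,W_s$. In particular, the vertices of $W_{s+1}$ belong to
unbounded regions.

Next we show that the regions $W_1,\dots,W_s$ are nested. Some copy of the
$i$-th straight cut has ends of opposite signs. Each end lies in two copies
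of $Z_{i-1}$ and is lone in at most one of them. So one end is in
$V(Z_{i-1})\subset W_i$ and the other is in $U(Z_{i-1})\subset W_{i+1}$.
Thus $W_s$ is adjacent to an unbounded region, and $W_i$ is adjacent to
$W_{i+1}$ for $i<s$. A bounded region has only one neighbour across its
outer oval. By descending induction, the outer oval of $W_{i-1}$ bounds a
hole of $W_i$, for $2\le i\le s$.

The other holes of $W_i$ are the discs described in
Lemma~\ref{blocks}(3). They come from the even points interior to $Z_{i-2}$
or $Y_i$, and from the non-even points interior to $Y_{i-1}$ or $Z_{i-1}$.
Let $E_i$ and $O_i$ count the even and non-even points below the $i$-th
straight cut, and put $E_0=O_0=N_{-1}=0$. For $i\ge2$, the apex between
$Y_{i-1}$ and $Z_{i-1}$ has no disc, but this is compensated by the hole
containing $W_{i-1}$. So, for every $i\le s$, the number of holes of
$W_i$ is
\[
(E_{i-1}-N_{i-2})+(O_i-O_{i-1})+(N_i-E_i).
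\]
By Lemma~\ref{cuts}(2) and \eqref{sums}, this equals $h_i$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Prescribed genera}

Lemma~\ref{pack} distributes a list of large integers among the degrees
$8,\dots,n$ in such a way that Proposition~\ref{large} applies in each
degree. In a degree which receives nothing, we use a polynomial of empty
type.

\begin{proof}[Proof of Theorem~\ref{half}]
Take $\delta=\varepsilon/27$. For large $d$, the list satisfies the
hypotheses of Lemma~\ref{pack} with $n=d-1$ and with $\varepsilon/2$ in
place of $\varepsilon$. Apply Proposition~\ref{large} and
Theorem~\ref{stack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Put $n=\lfloor d/1000\rfloor$. If $c$ is small enough, the entries
$h_i\ge64n$ satisfy the hypotheses of Lemma~\ref{pack} with
$\varepsilon=1/2$. By Proposition~\ref{large}, they can be placed in the
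degrees at most $n$.

The other entries are smaller than $d/15$. Consider the pairs $(m,k)$ with
$d/2\le m<d$ and $0\le k\le d/50$. For large $d$ there are at least
$d^2/101$ of them, and each satisfies $(m-4k-3)/3\ge2d/15$. Fill the
corresponding lists of Proposition~\ref{small} one after the other, moving
on only when the next entry does not fit. Each completed list has sum
greater than $d/15$. So all entries are placed if $c\le1/1600$. We conclude
by Theorem~\ref{stack}.
\end{proof}

\subsection{The number of types}

\begin{proof}[Proof of Theorem~\ref{count}]
Fix $0<\varepsilon<1$, and put $n=\lfloor(1-\varepsilon)d^3/6\rfloor$. For
large $d$, Theorem~\ref{half} realizes every list with entries in
$[64d,d^{7/4}]$ and with sum at most $n$. The component $\Sigma$ of
Definition~\ref{realized} has
\[
b_1(\Sigma)\ge h^{1,1}-2n>2d^{7/4}.
\]
It can therefore be recognized, and different lists give non-homeomorphic
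real parts. By Lemma~\ref{partitions},
\[
\log T(d)\ge\pi\sqrt{2n/3}-o(d^{3/2})
=\Big(\frac{\pi}{3}\sqrt{1-\varepsilon}-o(1)\Big)d^{3/2}.
\]
Letting $\varepsilon\to0$ gives the lower bound.

The upper bound is the partition count of \cite{AS}. Two-sided components
of $\RR X\subset\RR P^3$ are orientable. There is no one-sided component
for even $d$, and exactly one for odd $d$. So the homeomorphism type of
$\RR X$ is determined by $b_0$, $b_1$ and the list of positive genera of
the two-sided components. This list has sum at most $b_1/2$. Let $p$ be the
partition function, so that $\log p(k)\sim\pi\sqrt{2k/3}$ by \cite{HR}.
Then
\[
T(d)\le\sum_{k\le h^{1,1}/2}p(k)
=\exp\Big(\Big(\frac{\pi\sqrt2}{3}+o(1)\Big)d^{3/2}\Big).
\]
For arbitrary $M$-surfaces, $b_0$ and $b_1$ are $O(d^3)$, and the same
count gives $\exp(O(d^{3/2}))$.
\end{proof}

\begin{rem}
In Theorem~\ref{stack} the total number of holes is at most $h^{2,0}$. So
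the constants $1/6$ in Theorem~\ref{half} and $\pi/3$ in
Theorem~\ref{count} cannot be improved by a better choice of admissible
curves. We do not know whether $d^{-3/2}\log T(d)$ has a limit.
\end{rem}

\section{Appendix}

\subsection{Choice of the cuts}

\begin{lem}\label{arith}
Under the hypotheses of Proposition~\ref{large}, there are positive
integers $\rho_i,N_i$ satisfying \eqref{sums} and
\[
\rho_i+2\le r(N_i)\ \ (i\le s),\qquad r(N_i)+2\le\rho_{i+1}\ \ (i<s),
\qquad 2r(N_s)+2<m.
\]
\end{lem}

\begin{proof}
Put $G_i=h_1+\dots+h_i$. Define $M_0=0$ and, for $i\ge1$,
\[
M_i=\frac{G_i}{4}+\frac h8,\qquad Q_i=G_i-M_{i-1}-M_i .
\]
Then $Q_1=\frac34h_1-\frac18h$, and $Q_i=\frac12G_i+\frac14(h_i-h)$ for
$i\ge2$. From \eqref{hyp} and $h\ge64m$ we get
\begin{equation}\label{gaps}
\begin{gathered}
2M_i-Q_i\ge\frac h{16}\ge4m,\qquad Q_i-2M_{i-1}\ge\frac h4\ge16m,\\
8(M_i+m)\le(m-7)^2 .
\end{gathered}
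\end{equation}

We construct $N_i\in[M_i,M_i+m]$ by induction, starting from $N_0=0$. Put
\[
y=G_i-N_{i-1}-M_i\in[Q_i-m,Q_i],\qquad \rho_i=\lfloor\sqrt y\rfloor .
\]
By \eqref{gaps}, $1\le\rho_i\le(m-7)/2$. Since
\[
\rho_i^2-1\le D(\rho_i)\le\rho_i^2\le y<(\rho_i+1)^2,
\]
both $y-D(\rho_i)$ and $y-\rho_i^2$ lie in $[0,m]$. So the integer
\[
N_i=G_i-N_{i-1}-D(\rho_i)=M_i+y-D(\rho_i)
\]
lies in $[M_i,M_i+m]$ and satisfies \eqref{sums}.

Using \eqref{gaps} again,
\[
2N_i-\rho_i^2\ge2M_i-Q_i\ge4m,\qquad
\rho_i^2-2N_{i-1}\ge Q_i-2M_{i-1}-4m\ge4m .
\]
All the numbers $\rho_i$ and $\sqrt{2N_i}$ are at most $(m-7)/2$. Therefore
\[
\sqrt{2N_{i-1}}+4\le\rho_i\le\sqrt{2N_i}-4 .
\]
The required inequalities now follow from
$\sqrt{2N}<r(N)<\sqrt{2N}+2$.
\end{proof}

\subsection{Packing and counting lists}

\begin{lem}\label{pack}
Let $\varepsilon>0$, and let $n$ be large. A list with entries in
$[64n,\varepsilon n^2/13]$ and with sum at most $(1-\varepsilon)n^3/6$ can
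be divided into sublists indexed by $m=8,\dots,n$, each of which is empty
or satisfies the hypotheses of Proposition~\ref{large} in degree $m$.
\end{lem}

\begin{proof}
Group the entries according to the intervals $[h,5h/4)$, where
$h=64n(5/4)^l$ and $l\ge0$. There are $O(\log n)$ nonempty groups. Treat
the degrees one at a time. In degree $m$, take entries from a single
unfinished group until the group is exhausted or the next entry would
violate \eqref{hyp}.

The first case occurs $O(\log n)$ times. In the second case the entries
taken have sum at least $(m-7)^2/2-2\varepsilon n^2/13$. If an entry were
left at the end, the sum of those taken would be at least
\[
\sum_{m=8}^n\frac{(m-7)^2}{2}-\frac{2\varepsilon}{13}n^3-O(n^2\log n)
>(1-\varepsilon)\frac{n^3}{6},
\]
a contradiction.
\end{proof}

\begin{lem}\label{partitions}
Let $n=\lfloor ad^3\rfloor$, with $0<a<1$ fixed. The number of lists with
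entries in $[64d,d^{7/4}]$ and with sum at most $n$ is at least
$\exp(\pi\sqrt{2n/3}-o(d^{3/2}))$.
\end{lem}

\begin{proof}
Delete from a partition of $n$ its parts smaller than $64d$ and its parts
larger than $d^{7/4}$. There are at most $(n+1)^{64d}$ possibilities for
the first group. The second group has at most $d^{5/4}$ parts, so there are
at most $(n+1)^{d^{5/4}}$ possibilities for it. Hence each resulting list
comes from at most $\exp(o(d^{3/2}))$ of the $p(n)$ partitions. The
estimate follows from the asymptotics of $\log p(n)$ \cite{HR}.
\end{proof}

\end{document}
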